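\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\mathcal{A}d}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\met}{\mathsf{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}

\title{On Noether's Conservation Laws at Singular Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c calves and Mansfield showed that the Noether currents of an invariant Lagrangian factor as the Adjoint representation of a moving frame times vectors of invariants. Their theorem requires the prolonged action to be free and regular. We determine when this hypothesis can be dropped. The factorisation holds at every jet, singular or not, if the group preserves a rule for integrating one-forms to finite order. For a given action on the independent variables, this condition is also necessary if all invariant Lagrangians are to be covered. For Lagrangians of order $k$ in $p$ variables, no hypothesis on the action is needed exactly when $p=1$ or $k\le2$. An invariant projective connection always suffices. An invariant conformal structure suffices exactly when $p=2$, $p$ is odd, or $k\le p-2$. We find the first order of failure for the flag manifolds of all $|1|$-graded absolutely simple Lie algebras, and classify the transitive actions on the plane.
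\end{abstract}

\section{Introduction}
Noether's Theorem \cite{Noether} attaches a conservation law to each one-parameter symmetry group of a variational problem. For a Lagrangian invariant under a Lie group $G$, Gon\c calves and Mansfield \cite[Theorem 3.1]{GM1} proved that these laws can be written as
\begin{equation}\label{GM}
\sum_i D_i\left(\Ad(\rho)^{-1}\boldsymbol{\upsilon}_i(I)\right)=0,
\end{equation}
where $\rho$ is a moving frame and the $\boldsymbol{\upsilon}_i(I)$ are vectors of invariants. They took the independent variables to be invariant, and lifted that restriction in \cite{GM2}. There are now versions for difference, differential-difference and Herglotz problems \cite{MRHP,WH,GTF}.

All of these results start from a moving frame, so they say nothing at \emph{singular} jets, where the prolonged action is not free and regular. Singular jets include those of a round sphere in Euclidean or M\"obius geometry and those of the vacuum of a conformal field theory. Kruglikov, Schneider and Steneker \cite{KSS} have recently treated the invariant Euler-Lagrange equations for curves without assuming freeness, and they exhibit a problem whose extremals lie in a singular stratum.

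One would like the factorisation to hold for every action at every jet. We show that this is false, and we find the condition which replaces freeness. It is the existence of an invariant \emph{integration rule}, a finite order version of the Poincar\'e Lemma for one-forms. Theorem \ref{main} proves that the condition is sufficient, and Theorem \ref{converse} that it is necessary for actions on the independent variables. Together they give the factorisations of \cite{GM1,GM2} and extend them across singular jets.

Two special cases follow from the classical theory of Cartan forms. If $p=1$ or $k\le2$ there is a coordinate independent Cartan form, and otherwise one can be built from a symmetric linear connection; see \cite[Theorem 5.56]{Anderson} and the account in \cite{Saunders}. Hor\'ak and Kol\'a\v r \cite{HK} showed that for $p\ge2$ and $k\ge3$ no such form is invariant under all changes of coordinates. That does not decide what happens for a finite dimensional group, or for currents chosen for one Lagrangian at a time. Our contributions are the exact criterion, its verification for projective and conformal structures, and the sharp thresholds and classifications.

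Section \ref{sec:back} explains what the factorisation means at a singular jet, and constructs integration rules. Section \ref{sec:main} contains the main theorem and its converse. In Section \ref{sec:trans} we apply the criterion to graded simple groups and to actions on the plane.

\subsection{Motivating Example}
For two scalar fields on $\R^4$, the Lagrangian $w\,\Delta^2u\,\dd\mathbf{x}$ is conformally invariant. It is also invariant under $u\mapsto u+\varepsilon$, and the corresponding current $P=-{*\dd\Delta w}$ satisfies $\dd P=-\Delta^2w\,\dd\mathbf{x}$. The generator $\partial_u$ is central. So wherever a moving frame exists, \cite{GM2} replaces $P$ by a conformally invariant three-form with the same exterior derivative.

No such form is smooth at $u=w=0$. If one were, its linearisation in $w$ would be a conformally invariant linear operator $T$ with $\dd Tw=-\Delta^2w\,\dd\mathbf{x}$. Translations, rotations and the dilation force $T=-{*\dd\Delta}$. Now let $\ee=\sum x_i\partial_i$, and take the conformal vector field $\xi=2x_1\ee-|x|^2\partial_1$ and the function $w=|x|^2$. Then
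$$Tw=0,\qquad T(\xi w)=T(2x_1|x|^2)=-24\,{*\dd x_1}\ne0,$$
which contradicts invariance.

The non-invariance of $\dd\Delta$ is familiar from \cite{ES,BG}. Related failures of currents to be conformal primaries are known for particular free fields \cite{BH,SVZ}. We will see that in odd dimensions nothing of the kind occurs, for any invariant Lagrangian.

\section{Moving Frames, Equivariant Currents and Integration Rules}\label{sec:back}
Let a Lie group $G$ of dimension $r$, with Lie algebra $\g$, act on the left on a manifold $M$. Let $\mathcal U$ be an invariant open subset of the space $J^n$, $n\ge1$, of jets of $p$-dimensional submanifolds. We also write $\mathcal U$ for its preimage in $J^\infty$, and consider only submanifolds $N$ whose jets lie in $\mathcal U$. Local coordinates are $(x_i,u^\alpha)$, and the $D_i$ are the total derivatives.

A form, metric, connection or linear differential operator \emph{along submanifolds} assigns an object of that kind to each $N$. Its coefficients are to be smooth functions on $\mathcal U$, locally of finite order. It is \emph{invariant} if each $g\in G$ carries the object on $N$ to the object on $g\cdot N$. Forms along submanifolds are the usual horizontal forms, with $\dd=\sum\dd x_i\wedge D_i$. Everything below applies also to local groups, and hence to Lie algebras of vector fields.

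\subsection{Moving Frames and Equivariant Currents}
A Lagrangian of order at most $k$, where $k\geq1$, is a $p$-form $\lambda=L\,\dd\mathbf{x}$ along submanifolds, with $L$ a function of the $k$-jet. We assume that $\lambda$ is invariant. If $\vv\in\g$ acts as $\sum\xi^i\partial_{x_i}+\sum\phi^\alpha\partial_{u^\alpha}$, its characteristic is $Q^\alpha=\phi^\alpha-\sum_i\xi^iu^\alpha_i$. We write $g^*\vv$ for the pull-back of $\vv$, that is, its image under the adjoint action of $g^{-1}$.

\begin{definition}
A \emph{Noether current} is a linear map $P$ from $\g$ to $(p-1)$-forms along submanifolds such that
\begin{equation}\label{noether}
\dd P(\vv)=-\sum_\alpha Q^\alpha\,\mathsf E^\alpha(L)\,\dd\mathbf{x},
\end{equation}
where the $\mathsf E^\alpha$ are the Euler operators. It is \emph{equivariant} if $g^*(P(\vv))=P(g^*\vv)$ for all $g$ and $\vv$.
\end{definition}

Two Noether currents differ by identically closed forms, so they give the same conservation laws. We write $P(\vv)=\sum_iP^i(\vv)\,\partial_i\lrcorner\,\dd\mathbf{x}$. Fix a basis $\vv_1,\dots,\vv_r$ of $\g$, and let $\mathbf P$ be the column of the forms $P(\vv_a)$. As in \cite{GM1}, define $\Ad(g)$ by $g^*\vv_a=\sum_b\Ad(g)_{ab}\vv_b$. Equivariance then reads $g^*\mathbf P=\Ad(g)\mathbf P$.

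Choose a point $I(z)$ on the orbit of each $z\in\mathcal U$, depending only on the orbit, and choose coordinates near it. A \emph{frame at $z$} is any $\rho\in G$ with $\rho\cdot z=I(z)$. It is unique up to the isotropy group of $I(z)$. For a free and regular action, with $I$ given by a cross-section, this is the right moving frame of \cite{FO}. Let $\omega_i$ be the $(p-1)$-form at $z$ obtained by pulling back $\partial_i\lrcorner\,\dd\mathbf{x}$ by the transformation $\rho$.

\begin{lemma}\label{factor}
A Noether current is equivariant if and only if there are vectors $\boldsymbol\upsilon_i(I)\in\R^r$, depending only on $I(z)$, such that
\begin{equation}\label{fact}
\mathbf P_z=\Ad(\rho)^{-1}\sum_i\boldsymbol\upsilon_i(I)\,\omega_i
\end{equation}
for every $z\in\mathcal U$ and every frame $\rho$ at $z$.
\end{lemma}

\begin{proof}
If $P$ is equivariant, take $g=\rho$ in $g^*\mathbf P=\Ad(g)\mathbf P$, and let the $\boldsymbol\upsilon_i(I)$ be the components of $\mathbf P$ at $I(z)$. Conversely, if $\rho$ is a frame at $g\cdot z$, then $\rho g$ is a frame at $z$. Since $\Ad(\rho g)=\Ad(\rho)\Ad(g)$, comparing (\ref{fact}) at the two points gives $\mathbf P_z=\Ad(g)^{-1}g^*(\mathbf P_{g\cdot z})$.
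\end{proof}

If the $x_i$ are invariant, then $\omega_i=\partial_i\lrcorner\,\dd\mathbf{x}$ and $\dd\mathbf P=0$ is Equation (\ref{GM}). For a general free action, (\ref{fact}) is the form found in \cite{GM2}. The problem is therefore to find an equivariant current which is smooth on all of $\mathcal U$.

\subsection{Integration Rules}
For $y\in N$, let $\m=\m_y$ be the ideal of germs of functions vanishing at $y$. Let $J^k_+$ be the bundle over $N$ with fibres $\m/\m^{k+1}$, and let $j^k_+f(y)$ be the class of $f-f(y)$.

\begin{definition}
An \emph{integration rule of order $k$} is a linear differential operator $\cR$ along submanifolds, from one-forms to sections of $J^k_+$, such that $\cR(\dd f)=j^k_+f$ for all functions $f$.
\end{definition}

In coordinates, $\cR$ is a family of total differential operators $\cR^i_J$, for multi-indices $1\le|J|\le k$, with $\sum_i\cR^i_JD_i=D_J$. A rule of order $k$ truncates to one of each lower order.

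The definition also makes sense on a single $p$-dimensional manifold $X$ on which $G$ acts. Evaluating an invariant rule at $o\in X$ gives a linear map $R$ from one-forms to $\m/\m^{k+1}$. It depends on a finite jet at $o$, commutes with the isotropy group of $o$, and satisfies
\begin{equation}\label{iso}
R(\dd f)=f\quad(f\in\m),\qquad R(\Lie_\xi\theta)=\xi(R\theta)\quad(\xi\in\g,\ \xi(o)=0),
\end{equation}
modulo $\m^{k+1}$. If the action is transitive, any such $R$ spreads to an invariant rule. In that case existence is a question of linear algebra at one point.

\begin{example}\label{accel}
Let $t,x$ be two of the coordinates on $\R^p$. Suppose that $\g$ contains $\eta_1(t)\partial_x$ and $\eta_2(t)\partial_x$, where $\eta_1=t+O(t^3)$ and $\eta_2=t^2+O(t^3)$. Then there is no invariant rule of order $3$. Indeed, $\Lie_{\eta\partial_x}(x\,\dd t)=\eta\,\dd t$, so by (\ref{iso}) at the origin, $F=R(x\,\dd t)$ would satisfy
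$$\eta_1F_x\equiv t^2/2,\qquad \eta_2F_x\equiv t^3/3\pmod{\m^4}.$$
Multiplying the first congruence by $\eta_2/\eta_1=t+O(t^2)$ gives $t^3/2\equiv t^3/3$.
\end{example}

\subsection{Rules from Projective and Conformal Structures}
A projective connection is a class of torsion-free connections with the same unparametrised geodesics. Conformal structures may have any signature.

\begin{proposition}\label{rules}
Each of the following structures along submanifolds determines a rule of order $k$, which is invariant under every group preserving the structure:
\begin{enumerate}
\item[(a)] a projective connection, for any $k$;
\item[(b)] no structure at all, if $p=1$ or $k\le2$;
\item[(c)] a conformal structure, if $p=2$, or $p$ is odd, or $k\le p-2$.
\end{enumerate}
\end{proposition}

Part (a) uses the device of Irving and Kirkwood \cite{IK}, who define a flux by joining points with straight segments. Part (c) uses Hadamard's parametrix \cite{Hadamard} to send a point to infinity, as is done in the Yamabe problem.

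\begin{proof}
Given a one-form $\theta$ and $y\in N$, we construct the $k$-jet $\cR\theta(y)$ of a function $F\in\m$. In each case it will be clear that $F=f-f(y)$ when $\theta=\dd f$.

(a) Let $F(x)$ be the integral of $\theta$ along the short geodesic from $y$ to $x$. This depends only on the projective class. The Taylor coefficients of $F$ are linear in the derivatives of $\theta$ at $y$ and polynomial in those of the Christoffel symbols.

(b) Apply (a) to the flat connection of any chart. For $p=1$ the path does not depend on the chart. In general, the segments given by two charts bound a surface of area $O(|x-y|^3)$. By Stokes' Theorem the two functions $F$ have the same $2$-jet.

(c) \emph{The case $p=2$.} Let $V_+,V_-$ be independent null vector fields, complex if the structure is definite. Require that $(\dd F-\theta)(V_+)$ vanish to infinite order at $y$, and that $V_-^j\big((\dd F-\theta)(V_-)\big)(y)=0$ for all $j\ge0$. These conditions prescribe exactly the numbers $V_-^jV_+^iF(y)$ with $i+j\ge1$, so they determine the Taylor series of $F$. They are unchanged when $V_\pm$ are rescaled. Averaging over the two orderings of the null directions gives a real, canonical rule.

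\emph{The case $p\ge3$.} First let the structure be positive definite, and choose a metric $\met$ in it. In normal coordinates at $y$, put $\sigma=|x|^2$ and $\Lambda_0=\sigma\Delta_0+(4-2p)\ee$. Here $\Delta_0$ is the flat Laplacian and $\ee$ is the Euler field. If $h$ is harmonic and homogeneous of degree $\ell$, then
\begin{equation}\label{eigen}
\Lambda_0(\sigma^mh)=2(m+\ell)(2m+2-p)\,\sigma^mh.
\end{equation}
For odd $p$, it follows that $\Lambda_0$ is invertible on homogeneous polynomials of each positive degree. For even $p$, it is invertible in degrees $1,\dots,p-3$. In degree $p-2$ its kernel is spanned by $\sigma^{p/2-1}$, and its image consists of the polynomials with zero spherical mean. Put $\nu=\infty$ for odd $p$ and $\nu=p-2$ for even $p$, where $\m^\infty$ denotes the flat germs.

Let $Y$ be the conformal Laplacian. The operator $U\mapsto\sigma^{p/2}Y(\sigma^{1-p/2}U)$ is $\Lambda_0$ plus terms which raise the order of vanishing. So there is a smooth $U$ with $U(y)=1$, unique modulo $\m^\nu$, whose image lies in $\m^\nu$. Put $\Gamma=\sigma^{1-p/2}U$ and, for one-forms $\beta$,
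$$\mathcal D\beta=\sigma\Gamma^{-2}\operatorname{div}(\Gamma^2\beta)
=\sigma\operatorname{div}\beta+(2-p)\met(\dd\sigma,\beta)+2\sigma\met(\dd\log U,\beta).$$
Then $\mathcal D\beta\in\m$, and $\mathcal D\dd$ is again $\Lambda_0$ plus terms which raise the order of vanishing. Let $\Phi=\Gamma^2*(\dd F-\theta)$. We require that
\begin{enumerate}
\item[(i)] $\mathcal D(\dd F-\theta)\in\m^{\nu+1}$;
\item[(ii)] if $p$ is even, the flux of $\Phi$ through the sphere $|x|=\varepsilon$ tends to $0$ with $\varepsilon$.
\end{enumerate}

For odd $p$, condition (i) determines the Taylor series of $F$, degree by degree. For even $p$, solve it first in degrees up to $p-3$, and let $h$ be the remaining term of degree $p-2$. The derivative of the flux with respect to $\varepsilon$ is then $c/\varepsilon+O(1)$, where $c$ is a non-zero multiple of the mean of $h$. But the flux has an expansion in integer powers of $\varepsilon$, so $c=0$. Hence (i) can be solved in degree $p-2$ as well.

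Now $\dd\Phi=O(|x|^{1-p})$ is integrable. So the flux has a limit, and the limit does not depend on the metric used to draw the spheres. Adding $\sigma^{p/2-1}$ to $F$ preserves (i) and changes the limit by a non-zero constant, while terms in $\m^{p-1}$ affect neither. Thus (i) and (ii) determine $F$ modulo $\m^{\nu+1}$. Changing $U$ by an element of $\m^\nu$ changes $\mathcal D\beta$ by an element of $\m^{\nu+1}$ and the flux by $O(\varepsilon)$, so it does not affect this jet of $F$.

Next let $\hat\met=e^{2\varphi}\met$. A constant factor has no effect on $F$, so assume $\varphi(y)=0$. We claim that $\hat\sigma=\sigma W$ with $W$ smooth and $W(y)=1$. It suffices to prove this for Taylor series. If it fails, then $\hat\sigma$ is a unit times $s=\sigma+\psi$, where the lowest term $\psi_j$ of $\psi$ has degree $j\ge3$ and is not divisible by $\sigma$. Since $\hat\met(\dd\hat\sigma,\dd\hat\sigma)=4\hat\sigma$, the series $s$ divides
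$$\met(\dd s,\dd s)-4s=4(j-1)\psi_j+\text{higher terms}.$$
So $\sigma$ divides $\psi_j$, a contradiction. The claim and the covariance of $Y$ show that $e^{(1-p/2)\varphi}\Gamma$ is an admissible choice for $\hat\Gamma$. On one-forms $\hat*=e^{(p-2)\varphi}*$, so $\hat\Phi=\Phi$. Hence (i) and (ii) are conformally invariant.

Finally, the construction uses only the inverses in (\ref{eigen}) and spherical means of polynomials. In any chart it therefore gives a universal formula, linear in the jet of $\theta$ and polynomial in $\met^{-1}$ and the jet of $\met$. The identity $\cR\dd=j^k_+$, and invariance under changes of coordinates and of scale, are rational identities in these jets. They hold on the open set of definite metrics, and so they hold in every signature.
\end{proof}

\begin{example}\label{flat}
On Euclidean $\R^p$, with $p\ge3$ and $p\ne4$, we have $U=1$. The conformal rule of order $3$ at the origin is
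$$R\theta=\int_0^1\theta_i(tx)x_i\,\dd t+\frac{|x|^2x_b\,\partial_a(\partial_a\theta_b-\partial_b\theta_a)(0)}{12(p-4)},$$
with repeated indices summed. Indeed, by symmetry the correction to the integral must be a multiple of the one shown. Its coefficient is found from $\theta=|x|^2\dd x_1-x_1x_i\,\dd x_i$, for which $\mathcal D\theta=(1-p)|x|^2x_1$, while $\Lambda_0(|x|^2x_1)=4(4-p)|x|^2x_1$.
\end{example}

\section{Structure of Noether's Conservation Laws}\label{sec:main}
We use the classical device of letting the group parameter depend on position \cite{GL}. For $\vv\in\g$ and a function $f$ on $N$, put $\iota_t(y)=\exp(tf(y)\vv)\cdot y$. Near each point this is an embedding for small $t$. Define
$$A_\vv(f)=\frac{\dd}{\dd t}\Big|_{t=0}\iota_t^*\big(\lambda|_{\iota_t(N)}\big).$$
The first variation formula \cite[Chapter 4]{Olver} gives
\begin{equation}\label{A}
A_\vv(f)=\Big(\sum_{\alpha,K}\frac{\partial L}{\partial u^\alpha_K}D_K(fQ^\alpha)+\sum_iD_i(fL\xi^i)\Big)\dd\mathbf{x}.
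\end{equation}
Since $\lambda$ is invariant, $A_\vv(1)=0$. Hence
$$A_\vv(f)=\langle a_\vv,j^k_+f\rangle=\sum_{1\le|J|\le k}a^J_\vv\,D_Jf\,\dd\mathbf{x}$$
for a unique section $a_\vv$ of $(J^k_+)^*\otimes\Lambda^pT^*N$. Its components are read off from (\ref{A}) by the Leibniz rule.

\begin{theorem}\label{main}
Let $\lambda$ be a $G$-invariant Lagrangian of order at most $k$ on $\mathcal U$. Suppose that $G$ preserves an integration rule $\cR$ of order $k$. Then
\begin{equation}\label{current}
P^i(\vv)=\sum_{1\le|J|\le k}(\cR^i_J)^*\,a^J_\vv,
\end{equation}
where $*$ denotes the formal adjoint, defines an equivariant Noether current on all of $\mathcal U$. At every jet, the conservation laws therefore have the form
$$\dd\Big(\Ad(\rho)^{-1}\sum_i\boldsymbol\upsilon_i(I)\,\omega_i\Big)=0.$$
Here $\boldsymbol\upsilon_i(I)$ is the column of the $P^i(\vv_a)$ evaluated at $I(z)$, and the form in brackets is smooth and independent of the choice of frame.
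\end{theorem}

\begin{proof}
Integration by parts shows that (\ref{current}) is the unique $(p-1)$-form on $N$ with
\begin{equation}\label{weak}
\int\theta\wedge P(\vv)=\int\langle a_\vv,\cR\theta\rangle
\end{equation}
for all one-forms $\theta$ with compact support in a chart. So it does not depend on coordinates. Taking $\theta=\dd f$ and using (\ref{A}), we get
$$-\int f\,\dd P(\vv)=\int A_\vv(f)=\int f\sum_\alpha Q^\alpha\mathsf E^\alpha(L)\,\dd\mathbf{x}.$$
This proves (\ref{noether}), since every point of $\mathcal U$ is the jet of some $N$.

A transformation $g$ carries the deformation of $N$ defined by $g^*f$ and $g^*\vv$ to the deformation of $g\cdot N$ defined by $f$ and $\vv$. As $\lambda$ is invariant, $g^*(A_\vv(f))=A_{g^*\vv}(g^*f)$, that is, $g^*a_\vv=a_{g^*\vv}$. Since $\cR$ is invariant, the uniqueness in (\ref{weak}) gives $g^*(P(\vv))=P(g^*\vv)$. Lemma \ref{factor} completes the proof.
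\end{proof}

\begin{corollary}\label{cor}
The factorisation (\ref{fact}) holds on all of $\mathcal U$ in each of these cases:
\begin{enumerate}
\item[(a)] $G$ preserves a projective connection along submanifolds. This is so if the independent variables are invariant, or a moving frame exists, or the action on $\mathcal U\subset J^n$ is proper.
\item[(b)] $p=1$ or $k\le2$.
\item[(c)] $G$ preserves a conformal structure along submanifolds, and $p=2$, or $p$ is odd, or $k\le p-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{rules}. In the three instances of (a) there is an invariant metric along submanifolds, and we use its Levi-Civita connection. In the first the metric is $\sum\dd x_i^2$. In the second it is the sum of the squares of the invariantised forms $I(\dd x_i)$. In the third it is an invariant fibre metric on the bundle of tangent planes over $\mathcal U$, which exists by properness \cite{Palais}.
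\end{proof}

For instance, (c) covers every M\"obius invariant Lagrangian for surfaces or for odd dimensional submanifolds, umbilic points included.

\medskip
\noindent\textbf{Example \ref{flat} (cont.)} For a conformally invariant Lagrangian of order three on $\R^p$, write $A_\vv(f)=(a^if_i+a^{ij}f_{ij}+a^{ijl}f_{ijl})\,\dd\mathbf{x}$ with symmetric coefficients, and put $\tau^i=a^{ijj}$. Then (\ref{current}) becomes
$$P^i=a^i-D_ja^{ij}+D_jD_la^{ijl}+\frac{D_j(D_j\tau^i-D_i\tau^j)}{2(p-4)}.$$
The last term is identically conserved, and it is what makes the current equivariant. Theorem \ref{graded} will show that the pole at $p=4$ cannot be avoided.

\medskip
We turn to the converse. Let $G$ act on a $p$-dimensional manifold $X$ of independent variables. Say that the action has \emph{property} $(\mathrm N_k)$ if the following holds. Whenever a Lie group $\widehat G$ acts on a fibred manifold over $X$, each element covering a transformation in $G$, every $\widehat G$-invariant Lagrangian of order at most $k$ has an equivariant Noether current on its whole domain. The current may have any order.

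\begin{theorem}\label{converse}
An action has property $(\mathrm N_k)$ if and only if $X$ carries a $G$-invariant integration rule of order $k$. If there is no such rule, the property already fails for a Lagrangian with linear Euler-Lagrange equations and $\widehat G=G\times\R$. If $G$ is semisimple, it also fails with $\widehat G=G$.
\end{theorem}

\begin{proof}
A rule on $X$ gives a $\widehat G$-invariant rule along the graphs of sections, so it implies $(\mathrm N_k)$ by Theorem \ref{main}.

For the converse, take as fields a scalar $u$ and a section $a$ of $(J^k_+)^*\otimes\Lambda^pT^*X$, and let
\begin{equation}\label{test}
\lambda=\langle a,j^k_+u\rangle.
\end{equation}
This is invariant under $G$ and under $u\mapsto u+\varepsilon$. Define the $p$-form $a^*(1)$ by $\int f\,a^*(1)=\int\langle a,j^k_+f\rangle$ for compactly supported $f$. The Euler-Lagrange equations are $a^*(1)=0$ and $j^k_+u=0$.

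Suppose $P$ is an equivariant current. Then $P(\partial_u)$ is $G$-invariant and $\dd P(\partial_u)=-a^*(1)$. Evaluate it on the fields $(u,a)=(0,ta)$ and differentiate at $t=0$. This gives a $G$-invariant linear differential operator $T$ with
\begin{equation}\label{T}
\dd T(a)=-a^*(1).
\end{equation}
Define $\cR$ as its adjoint, by $\int\langle a,\cR\theta\rangle=\int\theta\wedge T(a)$. Then $\cR$ is invariant, and
$$\int\langle a,\cR\,\dd f\rangle=-\int f\,\dd T(a)=\int\langle a,j^k_+f\rangle$$
for all $a$. So $\cR$ is an integration rule.

Now let $G$ be semisimple. In (\ref{test}), let $u$ take values in $\g$ and tensor the bundle of $a$ with $\g^*$, with $G$ acting on these factors by the adjoint and coadjoint actions. If $u$ is a constant $w$, the Euler-Lagrange expression for $a$ vanishes, and the $u$-component of the characteristic of $\vv$ is $[\vv,w]$. Evaluate an equivariant current $P(\vv)$ on $(sw,\,t\,\phi\otimes\bar a)$, where $\phi\in\g^*$, and apply $\partial_s\partial_t$ at $s=t=0$. The result $T(\vv,w,\phi;\bar a)$ is equivariant and linear in each argument, and its exterior derivative is $-\phi([\vv,w])\,\bar a^*(1)$.

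Let $e_i$ and $e^i$ be dual bases for the Killing form $B$. The Casimir operator is the identity on $\g$, so $\sum_{i,j}B([e^i,e^j],[e_i,e_j])=-r$. Hence
$$\bar a\mapsto-\frac1r\sum_{i,j}T\big(e_i,e_j,B([e^i,e^j],\cdot\,);\bar a\big)$$
is an invariant operator satisfying (\ref{T}), and we conclude as before.
\end{proof}

The proof is local. If (\ref{iso}) has no solution at $o$, then there is no equivariant current on any neighbourhood of the zero jet over $o$.

\begin{theorem}\label{range}
The factorisation (\ref{fact}) holds at every jet, for every Lie group action and every invariant Lagrangian of order at most $k$ in $p$ independent variables, if and only if $p=1$ or $k\le2$.
\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{cor}(b). For $p\ge2$, let $G$ be the group of transformations of $\R^p$ generated by the translations, the dilation, the boost $t\partial_x$ and the acceleration $t^2\partial_x$. By Example \ref{accel} it preserves no rule of order $3$. Now apply Theorem \ref{converse}.
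\end{proof}

One might hope to avoid the obstruction by asking for equivariance only on solutions. The next result rules this out for the group just used, and for those of Theorem \ref{graded}. Two currents are called equivalent if they differ by a closed form plus a form which vanishes on solutions.

\begin{proposition}\label{shell}
Let $\g$ be a Lie algebra of polynomial vector fields on $\R^p$ containing the translations and the Euler field $\ee$. Suppose that, near the zero jet over the origin, the current of $\partial_u$ for (\ref{test}) is equivalent to one which is $\g$-invariant on solutions. Then $\g$ preserves a rule of order $k$.
\end{proposition}

\begin{proof}
Discard the part which vanishes on solutions, and linearise as above. We obtain an operator $T$ over a ball about the origin which satisfies (\ref{T}) and commutes with $\g$ on solutions of $a^*(1)=0$.

Grade $\g$ and the polynomial sections $a$ by their weight under $\Lie_\ee$. Polynomial $p$-forms have weight at least $p$, so every $a$ of weight at most $p-1$ is a solution. Let $T'$ be the constant coefficient operator with $T'(a)(0)=T(a_{p-1})(0)$, where $a_{p-1}$ is the part of weight $p-1$ of the Taylor series of $a$. If $\xi\in\g$ has weight $j\ge0$, then
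$$T'(\Lie_\xi a)(0)=T(\Lie_\xi a_{p-1-j})(0)=\Lie_\xi(Ta_{p-1-j})(0)=\Lie_\xi(T'a)(0),$$
the last two terms being zero if $j>0$. Translating, we see that $T'$ is $\g$-invariant.

Invariance under $\ee$ gives $T(a)(0)=T'(a)(0)$ for polynomial solutions. Both operators commute with the $\partial_i$ on solutions, so $T(a)=T'(a)$ for these. Every finite jet of a smooth solution is the jet of a polynomial solution, so $T=T'$ on all local solutions.

Now $\dd T'(a)(0)$ depends only on $a_p$ and vanishes when $a^*(1)(0)=0$. Thus $\dd T'(a)=-c\,a^*(1)$ for a constant $c$. Choose $a$ so that $a^*(1)$ has small support and integral $1$. Outside this support $T(a)=T'(a)$, so Stokes' Theorem gives $c=1$. The adjoint of $T'$ is the required rule.
\end{proof}

\section{Conservation Laws from Transitive Groups}\label{ultimo}\label{sec:trans}
We now decide the criterion for two families of transitive actions.

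\subsection{Graded Simple Groups}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a graded real Lie algebra with simple complexification. Let $G$ be connected and let $X=G/H$, where $H$ has Lie algebra $\g_0\oplus\g_1$. The complexified gradings are those in the table below \cite{KN}. Each is given by marking one node of the Dynkin diagram.

\begin{theorem}\label{graded}
The action of $G$ on $X$ has property $(\mathrm N_k)$ if and only if $k<k_0$, where $k_0$ is as follows.
$$\begin{array}{llc}
\g\otimes\C&\g_{-1}\otimes\C&k_0\\ \hline
\mathfrak{sl}(p+1)&\C^p&\infty\\
\mathfrak{so}(p+2),\ p\ge3\text{ odd}&\C^p&\infty\\
\mathfrak{so}(p+2),\ p\ge4\text{ even}&\C^p&p-1\\
\mathfrak{sl}(m+n),\ m,n\ge2&\C^m\otimes\C^n&3\\
\mathfrak{so}(2n),\ n\ge5&\Lambda^2\C^n&5\\
E_6&\C^{16}&7\\
E_7&\C^{27}&9\\
\mathfrak{sp}(2n),\ n\ge3&S^2\C^n&5
\end{array}$$
In particular, the range in Corollary \ref{cor}(c) cannot be enlarged.
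\end{theorem}

For existence we split a symbol filtration using the centre of the enveloping algebra, as in the theory of equivariant quantisation \cite{LO,CS}.

\begin{proof}
The first two rows carry invariant projective and conformal structures, so Proposition \ref{rules} applies.

In the next five rows, the marked diagram contains a subdiagram $D_l$ marked at its vector node, with $k_0=2l-3$. The values of $l$ are $p/2+1$, $3$, $4$, $5$ and $6$ respectively, where $D_3=A_3$. In the last row it contains $C_3$, marked at the long root.

\emph{Existence for $k<k_0$.} Take the roots of $\g_1$ to be positive, and let $\delta$ be half the sum of the positive roots. Let $\gamma_1$ be the marked simple root, and let $\gamma_{i+1}$ be the lowest root of $\g_1$ strongly orthogonal to $\gamma_1,\dots,\gamma_i$. By Schmid's theorem \cite{Schmid}, the highest weights of the $\g_0$-module $S^j\g_{-1}$ are the $-\mu$ with
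$$\mu=\sum m_i\gamma_i,\qquad m_1\ge m_2\ge\dots\ge0,\qquad\sum m_i=j.$$
We claim that $\delta-\mu$ is not in the Weyl orbit of $\delta$ if $2\le j<k_0$.

In the five simply laced rows, use the standard coordinates $\epsilon_i$ for the subsystem $D_l$. By inspection, $\gamma_1=\epsilon_1-\epsilon_2$ and $\gamma_2=\epsilon_1+\epsilon_2$. The heights of the roots $\beta=\epsilon_1\pm\epsilon_b$, $3\le b\le l$, take every value from $2$ to $2l-4$. Roots of the abelian algebra $\g_1$ have non-negative inner products, and $(\epsilon_1+\epsilon_b)+(\epsilon_1-\epsilon_b)=\gamma_1+\gamma_2$. So each $\beta$ is orthogonal to $\gamma_i$ for $i\ge3$, and
$$\langle\delta-\mu,\beta\rangle=\operatorname{height}(\beta)-m_1-m_2.$$
Since $2\le m_1+m_2\le2l-4$, this vanishes for some $\beta$. Thus $\delta-\mu$ is singular, while $\delta$ is regular.

In the last row, $\delta=(n,\dots,2,1)$ and $\delta-\mu=(\dots,3-2m_3,\,2-2m_2,\,1-2m_1)$, with $2\le j\le4$. If $m_2=0$, no entry is $\pm1$. If $m_2=1$, an entry is $0$. If $m_2=2$, then $m_1=2$ and $m_3=0$, so both $3$ and $-3$ occur. In no case is this a signed permutation of $\delta$, and the claim is proved.

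The centre of the enveloping algebra of $\g$ acts on sections of natural bundles over $X$ by invariant differential operators, which commute with natural operators. The infinite jets of sections of $S^jT^*X$ at the base point are dual to the sum of the generalised Verma modules with the above highest weights $-\mu$. For functions the highest weight is $0$. By the claim and Harish-Chandra's theorem on central characters, some central element $c$ acts as the identity on functions and as zero on sections of $S^jT^*X$ for $2\le j\le k$. Taking its real part, we may assume that $c$ is real.

These bundles $S^jT^*X$ are the successive quotients of a filtration of the kernel of $J^k_+\to T^*X$. So $c^k$ annihilates the sections of that kernel. Put $\cR\theta=c^k\tilde\theta$, where $\tilde\theta$ is any lift of $\theta$ to $J^k_+$. This is a well defined invariant differential operator, and
$$\cR\,\dd f=c^kj^k_+f=j^k_+(c^kf)=j^k_+f.$$

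\emph{Non-existence for $k\ge k_0$.} In the chart $\g_{-1}$, the algebra acts by polynomial vector fields. Suppose that $R$ satisfies (\ref{iso}) at the origin. Restrict it to polynomial forms and complexify.

We first pass to the subalgebra $\g'$ of the subdiagram. Let $Z$ be the element of the Cartan subalgebra on which the simple roots of the subdiagram vanish and the other simple roots equal $1$. It commutes with $\g'$. Its eigenvalues on $\g_{-1}$ are non-positive, and its kernel there is $\g'_{-1}$. So the polynomial functions and forms annihilated by $Z$ are exactly those in the coordinates of $\g'_{-1}$. Since $R$ commutes with $Z$, it restricts to a solution of (\ref{iso}) for $\g'$.

It therefore suffices to treat two cases, with $k\ge p-1$ in each.
\begin{itemize}
\item For $\C^p$ with $p\ge4$ even, put $q=x\cdot x$, $x^\#=x$ and $s=p/2$.
\item For $S^2\C^3$, where $p=6$, put $q=\det x$ and $s=2$, and let $x^\#$ be the adjugate of $x$.
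\end{itemize}
Put $y=x^\#/q$, with linear coordinates $y^1,\dots,y^p$. The fields $\xi_i=\partial/\partial y^i$ form a basis of $\g_1$. They are the special conformal fields in the first case, and fields $x\mapsto xbx$ in the second. The forms
$$\theta^{ij}=q^s(y^j\dd y^i-y^i\dd y^j)=q^{s-2}(x^{\#j}\dd x^{\#i}-x^{\#i}\dd x^{\#j})$$
are polynomial in $x$. As a function of $y$, $q^s$ is homogeneous of degree $-p$, so $\sum_i\xi_i(q^sy^i)=0$. It follows that
\begin{equation}\label{rel}
\sum_i\Lie_{\xi_i}\theta^{ij}=\dd f^j,\qquad f^j=q^sy^j=q^{s-1}x^{\#j},
\end{equation}
and $f^j$ is a non-zero homogeneous polynomial of degree $p-1$ in $x$.

Regard each $R\theta^{ij}$ as a polynomial of degree at most $k$. Together they form a map from $x$-space to the exterior square of $y$-space, which is equivariant under $\mathfrak{so}(p)$, respectively $\mathfrak{sl}(3)$. Its value at a point with $q\ne0$ is annihilated by the stabiliser $\mathfrak{so}(p-1)$, respectively $\mathfrak{so}(3)$. Under these stabilisers the exterior square decomposes as $\Lambda^2\C^{p-1}\oplus\C^{p-1}$, respectively into irreducible modules of dimensions $3$, $5$ and $7$. Neither contains a non-zero invariant vector, so $R\theta^{ij}=0$.

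Now (\ref{iso}) and (\ref{rel}) give $f^j\in\m^{k+1}$, which is false for $k\ge p-1$. Theorem \ref{converse} completes the proof.
\end{proof}

\subsection{Transitive Actions on the Plane}
For two independent variables, the structures of Proposition \ref{rules} account for every transitive case.

\begin{theorem}\label{plane}
Let $\g$ be a finite dimensional Lie algebra of vector fields which is transitive near a point of the plane. On a sufficiently small neighbourhood the following are equivalent:
\begin{enumerate}
\item[(a)] property $(\mathrm N_k)$ holds for all $k$;
\item[(b)] property $(\mathrm N_3)$ holds;
\item[(c)] $\g$ preserves a projective connection or a conformal structure.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor}, (c) implies (a), and (a) clearly implies (b). For the remaining implication we use Lie's classification, in the real form of \cite[Table 1]{GKO}. In suitable coordinates $(t,x)$, each transitive algebra in that table is of one of four kinds:
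\begin{enumerate}
\item a subalgebra of the projective algebra $\mathfrak{sl}(3)$, or of a conformal algebra $\mathfrak{so}(3,1)$ or $\mathfrak{so}(2,2)$;
\item a subalgebra of $\langle\partial_t,\,x\partial_x,\,\eta(t)\partial_x\rangle$, where $\eta$ ranges over the solutions of a homogeneous linear equation of order two with constant coefficients;
\item an algebra containing $\partial_t$, and containing $\eta(t)\partial_x$ for all solutions of such an equation of order at least three;
\item the algebra $\langle\partial_t,\,\partial_x,\,t\partial_x,\,t\partial_t+(2x+t^2)\partial_x\rangle$.
\end{enumerate}
The first kind satisfies (c). So does the second, since the graphs of the solutions are the geodesics of an invariant projective connection. The last two kinds are transitive on the whole plane, and we show that (\ref{iso}) has no solution of order $3$ at the origin.

For the third kind this is Example \ref{accel}. For the fourth, let $F=R(x\,\dd t)$ and let $b$ be the coefficient of $xt$ in $F$. The field $t\partial_x$ gives $tF_x\equiv t^2/2$, so $b=1/2$. For $\xi=t\partial_t+(2x+t^2)\partial_x$ we have $\Lie_\xi(x\,\dd t)=3x\,\dd t+t^2\dd t$, and hence $\xi F-3F\equiv t^3/3$ modulo $\m^4$. The coefficient of $t^3$ on the left is $b$, so $b=1/3$, a contradiction. By Theorem \ref{converse}, (b) fails for both kinds.
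\end{proof}

\section{Conclusion}
The factorisation of Noether's conservation laws does not depend on freeness of the action. It holds at every jet once the group preserves an integration rule of the order of the Lagrangian, and a moving frame is one of several ways to obtain such a rule. For actions on the independent variables the condition is necessary as well as sufficient. It is automatic exactly for curves and for Lagrangians of order at most two.

The converse concerns all the Lagrangians over a given action, and a particular Lagrangian may have an equivariant current even when no invariant rule exists. For actions which preserve no fibration we have proved sufficiency only. For a transitive action the criterion is a linear problem at one point. We have solved it for the families in Section \ref{sec:trans}, but not for general flag manifolds.

\end{document}
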